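\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Stab}{\mathsf{Stab}}
\DeclareMathOperator{\Conv}{\mathsf{Conv}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cof}{\mathsf{cof}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\PP}{\mathcal P}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ep}{\epsilon}

\title{On convex stability conditions on categories of morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

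\begin{abstract}
Let $\C$ be a stable infinity category and $\C^{\Delta^1}$ its category of morphisms. Kawatani asked whether their spaces of stability conditions are homotopy equivalent. We prove that $\Stab\C$ is biholomorphic to the fixed locus of a canonical automorphism of order three of $\Stab\C^{\Delta^1}$. We also prove that the expected homotopy equivalence holds for every $\C$ on a natural open subset, the convex stability conditions. Both results extend to chains of morphisms of any length. By Smith theory, the mod $p$ homology of $\Stab\C$ is bounded by that of $\Stab\C^{\Delta^n}$ whenever $n+2$ is a power of $p$. The restriction to an open subset is necessary: $\Stab\C$ can be empty while $\Stab\C^{\Delta^1}$ is not.
\end{abstract}

\maketitle

\section{Introduction}

Bridgeland \cite{Bri} attached to a triangulated category $\mathbf D$ a complex manifold $\Stab\mathbf D$ of stability conditions. The central charge gives local coordinates on this manifold, but it says little about the global topology. For a long time $\Stab\mathbf D$ was expected to be contractible whenever it is non-empty. It is now known that it can be disconnected \cite{Nor,OY}, and that a component can have non-trivial higher homotopy groups \cite{CHQY}. Its homotopy type is thus a non-trivial invariant of $\mathbf D$, and one would like to know how it behaves under basic operations on categories.

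One of the simplest operations is to glue a category to itself. If $\C$ is a stable infinity category, then so is the category $\C^{\Delta^1}$ of morphisms in $\C$. It contains three copies of $\C$, formed by the objects $[Y\to0]$, $[0\to Y]$ and $[\mathrm{id}\colon Y\to Y]$. Any two of them give a semiorthogonal decomposition. Kawatani posed the following.

\begin{prob}[{\cite[Problem 1.1]{K1}}]\label{prob}
Are $\Stab\C$ and $\Stab\C^{\Delta^1}$ homotopy equivalent?
\end{prob}

Using the gluing construction of Collins and Polishchuk \cite{CP}, he defined two maps $d_0^*,d_1^*\colon\Stab\C\to\Stab\C^{\Delta^1}$ in \cite{K1}. He proved in \cite{K2} that they agree on $\pi_0$, and he answered the problem for affine Noetherian schemes in \cite{K3}. For derived categories of curves, $\Stab\C^{\Delta^1}$ is studied in \cite{MRR}.

The aim of this article is to recover $\Stab\C$ from $\Stab\C^{\Delta^1}$, with no assumption on $\C$. Throughout, stability conditions satisfy the support property with respect to a fixed finite rank lattice $\Lambda$ on $\C$, and with respect to $\Lambda^{n+1}$ on the category $\C^{\Delta^n}$ of chains of $n$ morphisms.

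Let $n\geq1$ and put $h=n+2$. The category $\C^{\Delta^n}$ has the symmetry of an $h$-gon. It contains $h$ distinguished copies of $\C$, which we call its \emph{edges}. They are cyclically permuted by an autoequivalence $\rho$ with $\rho^h\cong[2]$. We call a stability condition on $\C^{\Delta^n}$ \emph{convex} if it restricts to every edge, and if the phases change from each edge to the next by an amount strictly between $0$ and $1$ (Definition \ref{dfn:convex}). The restrictions to different edges need not have the same semistable objects.

\begin{thm}[=Theorem \ref{thm:equiv}]\label{thm:A}
The convex stability conditions form an open subset of $\Stab\C^{\Delta^n}$. Restriction to an edge is a homotopy equivalence from this subset to $\Stab\C$. More precisely, it is a composite of $n$ surjective holomorphic submersions whose fibers are convex open subsets of $\Hom(\Lambda,\bb C)$.
\end{thm}

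Combining $\rho$ with the rotation of phases by $2/h$, we obtain an action of $\bb Z/h$ on $\Stab\C^{\Delta^n}$.

\begin{thm}[=Theorem \ref{thm:fixed}]\label{thm:B}
Every fixed point of this action is convex, and restriction to an edge is a biholomorphism
\[
(\Stab\C^{\Delta^n})^{\bb Z/h}\xrightarrow{\ \sim\ }\Stab\C .
\]
\end{thm}

Smith theory now gives a comparison with the whole space $\Stab\C^{\Delta^n}$.

\begin{cor}[=Corollary \ref{cor:smith}]
If $n+2$ is a power of a prime $p$, then
\[
\dim H_*(\Stab\C;\bb F_p)\leq\dim H_*(\Stab\C^{\Delta^n};\bb F_p),
\]
and the $p$-completion of $\Stab\C$ is the space of homotopy fixed points of the $p$-completion of $\Stab\C^{\Delta^n}$. If $\Stab\C^{\Delta^1}$ is contractible, then $\Stab\C$ is non-empty, connected and $\bb F_3$-acyclic.
\end{cor}

In its original form Problem \ref{prob} fails, even at the level of existence.

\begin{thm}[=Propositions \ref{prop:empty} and \ref{prop:cube}]\label{thm:C}
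\leavevmode
\begin{enumerate}
\item There is a pair $(\C,\Lambda)$ such that $\Stab\C=\emptyset$ and $\Stab\C^{\Delta^1}\neq\emptyset$.
\item There is a finite dimensional algebra whose derived category $\C$, with $\Lambda=K_0(\C)$, has contractible $\Stab\C$ and non-contractible $\Stab\C^{\Delta^1}$.
\end{enumerate}
\end{thm}

Let us describe the relation to earlier work. For the derived category of a field, convex stability conditions are the totally stable stability conditions of type $A$, which are parametrized by convex plane polygons \cite{Qiu,QZ}. The picture of $\C^{\Delta^n}$ as a polygon with coefficients in $\C$ is that of Haiden, Katzarkov and Simpson \cite{HKS}, who predicted that a plane polygon and a stability condition on $\C$ determine one on $\C^{\Delta^n}$. Kawatani's family in \cite{K2} is of this product type. Products with curves were constructed by Liu \cite{Liu}. Aravena, Liu and Tevelev \cite{ALT} study stability conditions with quiver coefficients in their work on Gepner stability conditions in the sense of Toda \cite{Tod}. Our fixed points are of Gepner type, and we claim no novelty for the existence of products. What we add is the description of the entire convex locus and the entire fixed locus.

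The proof of Theorems \ref{thm:A} and \ref{thm:B} has four steps.
\begin{enumerate}
\item[Step 1.] A convex stability condition is determined by its edges, and stays convex when a vertex is cut off (Section \ref{sc:convex}).
\item[Step 2.] Convexity is an open condition, and convex stability conditions exist near gluing stability conditions (Section \ref{sc:deform}).
\item[Step 3.] The constant in the support property is controlled by the edges (Section \ref{sc:support}). This is the main estimate.
\item[Step 4.] A continuity argument attaches one vertex at a time (Sections \ref{sc:equiv} and \ref{sc:fixed}).
\end{enumerate}

Two questions are left open. We do not determine the homotopy type of the whole of $\Stab\C^{\Delta^n}$. Also, the lattice in Theorem \ref{thm:C} (1) is a proper quotient of the numerical Grothendieck group, and we have no such example for the full numerical lattice.

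\section{Preliminaries}

We use the same symbol for a stable infinity category and its homotopy category. We write $\Hom^*(X,Y)=\bigoplus_m\Hom(X,Y[m])$.

\subsection{Stability conditions}
Let $\mathbf D$ be a triangulated category with a surjection $v\colon K_0(\mathbf D)\to\Lambda$ onto a lattice of finite rank, and fix a norm on $\Lambda_{\bb R}$. A point of $\Stab\mathbf D$ is a stability condition $\sigma=(Z_\sigma,\PP_\sigma)$ whose central charge factors through $v$, and for which there is a constant $C$ with $\|v(E)\|\leq C|Z_\sigma(E)|$ for all semistable $E$. We call $C$ a \emph{support constant}. Then $\|v(E)\|\leq C\,m_\sigma(E)$ for every $E$, where $m_\sigma$ is the mass.

Let $d$ be the distance between slicings. The central charge is a local homeomorphism from the metrizable space $\Stab\mathbf D$ to $\Hom(\Lambda,\bb C)$ \cite{Bri}. Hence a path of central charges has at most one lift with a given initial point. When all paths in a continuous family lift, the lifts vary continuously. We also use the following two results.

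\begin{lem}[{\cite[Lemma 6.4]{Bri}}]\label{lem:bri}
If $Z_\sigma=Z_\tau$ and $d(\sigma,\tau)<1$, then $\sigma=\tau$.
\end{lem}

\begin{thm}[{\cite[Proposition A.5]{BMS}, \cite[Theorem 1.2]{Bay}}]\label{thm:bayer}
Let $Q$ be a quadratic form on $\Lambda_{\bb R}$ which is non-negative on $\sigma$-semistable objects. Let $Z_t$ be a path starting at $Z_\sigma$ such that $Q$ is negative definite on every $\ker Z_t$. Then the path lifts to a path $\sigma_t$ starting at $\sigma$, and $Q$ is non-negative on all $\sigma_t$-semistable objects.
\end{thm}

\begin{rmk}\label{rmk:radius}
Take $Q=C^2|Z_\sigma|^2-\|\cdot\|^2$ for a Euclidean norm. It follows that any path starting at $Z_\sigma$ and staying in the open ball of radius $1/C$ around it lifts. It also follows that support constants can be chosen locally uniformly on $\Stab\mathbf D$.
\end{rmk}

\subsection{Comparison of stability conditions}
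For $w\in\bb C$, let $\sigma+w$ be the stability condition with central charge $e^{i\pi w}Z_\sigma$ and the same semistable objects, whose phases are increased by $\Rea w$. We write
\[
\sigma\leq\tau\quad\text{if}\quad\PP_\sigma(>\phi)\subset\PP_\tau(>\phi)\text{ for all }\phi .
\]
Equivalently, $\PP_\tau(\leq\phi)\subset\PP_\sigma(\leq\phi)$ for all $\phi$. Thus $d(\sigma,\tau)\leq\ep$ means $\sigma-\ep\leq\tau\leq\sigma+\ep$. We write $\sigma<\tau$ if $\sigma+\ep\leq\tau$ for some $\ep>0$. This is an open condition on the pair $(\sigma,\tau)$. Put
\begin{align*}
I(\sigma)&=\{\tau\in\Stab\mathbf D\mid\sigma<\tau<\sigma+1\},\\
K(\sigma)&=\Bigl\{W\in\Hom(\Lambda,\bb C)\Bigm|\inf_{E\ \sigma\text{-semistable}}\Ima\frac{W(E)}{Z_\sigma(E)}>0\Bigr\}.
\end{align*}
By the support property, $K(\sigma)$ is an open convex cone. Orders of this kind are studied by Li \cite{Li}. We include a proof of the statement that we need.

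\begin{prop}\label{prop:cone}
The central charge maps $I(\sigma)$ homeomorphically onto $K(\sigma)$. For $\tau\in I(\sigma)$, the segment from $Z_\sigma$ to $Z_\tau$ lifts to a path from $\sigma$ to $\tau$, which lies in $I(\sigma)$ except for its initial point. The same holds with the initial point $\sigma+1$.
\end{prop}

\begin{proof}
Put $Z=Z_\sigma$, take $W\in K(\sigma)$, and set $Z_t=(1-t)Z+tW$. For small $\delta>0$, the form $Q=\Ima(W\overline Z)-\delta\|\cdot\|^2$ is non-negative on $\sigma$-semistable objects. It is negative definite on $\ker Z_t$, since $W\overline Z$ is real there. Theorem \ref{thm:bayer} gives a lift $\sigma_t$, and $\Ima(W\overline Z)>0$ on all $\sigma_t$-semistable objects.

We claim that $\sigma_t\leq\sigma_{t'}$ for $t<t'$. We may assume $d(\sigma_t,\sigma_{t'})<1/8$. Let $E$ be $\sigma_t$-semistable of phase $\phi$, and let $E'\to E\to B$ be the triangle in which $B$ is the last Harder--Narasimhan factor for $\sigma_{t'}$. Both $E'$ and $B$ lie in $\PP_{\sigma_t}(\phi-\frac14,\phi+\frac14)$. As $B$ is an extension of $E'[1]$ by $E$, it lies in $\PP_{\sigma_t}[\phi,\phi+\frac14)$. Moreover
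\[
\Ima\bigl(Z_{t'}(B)\overline{Z_t(B)}\bigr)=(t'-t)\Ima\bigl(W(B)\overline{Z(B)}\bigr)>0 .
\]
Hence the $\sigma_{t'}$-phase of $B$ is greater than $\phi$, which proves the claim.

The endpoint $s(W)=\sigma_1$ defines a continuous section over $K(\sigma)$ with $\sigma\leq s(W)$ and $s(iZ)=\sigma+\frac12$. Starting from $\sigma+1$ instead, the symmetric argument gives a section bounded above by $\sigma+1$. It agrees with $s$ at $iZ$, hence everywhere.

A given $W\in K(\sigma)$ lies in $K(\sigma\pm a)$ for small $a>0$. The sections attached to $\sigma$ and $\sigma\pm a$ agree at $iZ$, hence on the convex intersection of their domains. Therefore $\sigma+a\leq s(W)\leq\sigma+1-a$, and $s(W)\in I(\sigma)$.

Conversely, suppose $\sigma+a\leq\tau\leq\sigma+1-a$ with $a>0$. If $E$ is $\sigma$-semistable of phase $\phi$, then $\Ima(e^{-i\pi\phi}Z_\tau(E))\geq\sin(\pi a)\,m_\tau(E)$. By the support property of $\tau$, the mass $m_\tau(E)$ is at least a fixed positive multiple of $|Z(E)|$. So $Z_\tau\in K(\sigma)$, and $\tau=s(Z_\tau)$ by Lemma \ref{lem:bri}.
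\end{proof}

\begin{cor}\label{cor:sum}
\leavevmode
\begin{enumerate}
\item If $\beta<\alpha<\beta+1$, there is a unique $\gamma$ with $Z_\gamma=Z_\alpha+Z_\beta$ and $\beta\leq\gamma\leq\alpha$. It satisfies $\beta<\gamma<\alpha$ and depends continuously on $(\alpha,\beta)$.
\item If $Z_\gamma=Z_\alpha+Z_\beta$ and $\gamma-1<\beta<\gamma<\alpha<\gamma+1$, then $\alpha<\beta+1$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) We have $\alpha\in I(\beta)$ and $\beta\in I(\alpha-1)$. By Proposition \ref{prop:cone} and the uniqueness of lifts, the segment between $Z_\beta$ and $Z_\alpha$ lifts to a path whose interior lies in $I(\beta)\cap I(\alpha-1)$. Doubling the central charge of its midpoint gives $\gamma$. Uniqueness follows from Lemma \ref{lem:bri}, and continuity from uniqueness and the openness of $<$.

(2) The segment $Z_\gamma-tZ_\alpha$, $t\in[0,1]$, lifts to a path from $\gamma$ to $\beta$ because $\beta\in I(\gamma-1)$. Since $\gamma\in I(\alpha-1)$, the segment lies in $K(\alpha-1)$ and its lift lies in $I(\alpha-1)$.
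\end{proof}

\subsection{Categories of morphisms}
Fix a stable infinity category $\C$ with a lattice $\Lambda$ as above. For $h\geq2$, let $\D_h=\C^{\Delta^{h-2}}$ be the category of diagrams
\[
X=(X_1\to X_2\to\cdots\to X_{h-1}),
\]
with lattice $\Lambda^{h-1}$. Thus $\D_2=\C$ and $\D_3=\C^{\Delta^1}$. Put $X_0=X_h=0$.

The \emph{vertex functors} $q_k\colon\D_h\to\C$ are defined by $q_kX=\cof(X_{k-1}\to X_k)$ for $1\leq k\leq h$, and by $q_{k+h}=q_k[2]$. The \emph{edge functors} $e_k\colon\C\to\D_h$ are defined as follows. For $1\leq k\leq h-1$, the diagram $e_kY$ has $Y$ in position $k$ and $0$ elsewhere. The diagram $e_0Y$ is constant with value $Y[1]$, and $e_{k+h}=e_k[-2]$. Finally the \emph{rotation} is given by
\[
(\rho X)_k=\cof(X_1\to X_{k+1}).
\]
It is an autoequivalence with $\rho^h\cong[2]$; see \cite{GS,Lur}. All these functors induce maps of lattices. The definitions give $q_k\rho\cong q_{k+1}$ and $\rho e_k\cong e_{k-1}$. We have adjunctions
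\begin{equation}\label{eq:adj}
q_k\dashv e_k\dashv q_{k+1}[-1],
\end{equation}
and $e_k$ is fully faithful with image
\begin{equation}\label{eq:image}
e_k\C=\bigcap_{j\not\equiv k,\,k+1}\ker q_j .
\end{equation}
Here congruences are taken modulo $h$. These assertions are clear for $k=0$, and the other cases follow by rotation.

For $h\geq3$, let $\iota\colon\D_{h-1}\to\D_h$ be the functor which repeats the first term of a diagram. It is fully faithful with image $\ker q_2$. If $e'_k$ denote the edge functors of $\D_{h-1}$, then $\iota e'_0=e_0$, and $\iota e'_k=e_{k+1}$ for $2\leq k\leq h-1$. The remaining edge gives a \emph{diagonal} $f_2=\iota e'_1$, and we set $f_k=\rho^{2-k}f_2$. Then $f_k$ is fully faithful with image $\bigcap_{j\not\equiv k\pm1}\ker q_j$. It satisfies $q_{k-1}f_k\cong\mathrm{id}$ and $q_{k+1}f_k\cong[1]$, and there are distinguished triangles
\begin{equation}\label{eq:ear}
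e_kY\to f_kY\to e_{k-1}Y .
\end{equation}

\begin{lem}\label{lem:twist}
Every $X\in\D_h$ fits into a distinguished triangle
\[
X\to\rho X\to\bigoplus_{k=0}^{h-1}e_kq_{k+1}X .
\]
\end{lem}

\begin{proof}
Let $X^+$ be the diagram with terms $X^+_k=X_{k+1}$, and let $\underline{X_1}$ be the constant diagram. There are maps $\underline{X_1}\to X\to X^+$, and $\rho X$ is the cofiber of their composite. So the cofiber of $X\to X^+\to\rho X$ is the cofiber of $\underline{X_1}\to X^+/X$. This map is zero, and hence its cofiber is $(X^+/X)\oplus e_0q_1X$.

The diagram $X^+/X$ has terms $q_{k+1}X$. Its maps are zero, because they factor through the cofibers of the identities of $X_{k+1}$. A chain is determined up to isomorphism by the homotopy classes of its consecutive maps. Hence $X^+/X\cong\bigoplus_{k=1}^{h-1}e_kq_{k+1}X$.
\end{proof}

\section{Convex stability conditions}\label{sc:convex}

From now on $h\geq3$. We say that $\Sigma=(Z,\PP)\in\Stab\D_h$ \emph{restricts} to a thick subcategory $\mathscr N$ if the Harder--Narasimhan factors of all objects of $\mathscr N$ lie in $\mathscr N$. This property is preserved by intersections of subcategories.

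If $\Sigma$ restricts to $e_k\C$, we obtain a stability condition $\sigma_k=(Z\circ e_k,\PP_k)$ on $\C$, with $\PP_k(\phi)=e_k^{-1}\PP(\phi)$. It has the support property because $e_k$ is injective on lattices. We call it the $k$-th \emph{edge} of $\Sigma$. Note that $\sigma_{k+h}=\sigma_k-2$. The adjunctions \eqref{eq:adj} give
\begin{equation}\label{eq:bounds}
q_k\PP(>\phi)\subset\PP_k(>\phi),\qquad q_{k+1}\PP(\leq\phi)\subset\PP_k(\leq\phi+1).
\end{equation}

\begin{dfn}\label{dfn:convex}
A stability condition $\Sigma\in\Stab\D_h$ is \emph{convex} if it restricts to every $e_k\C$ and
\begin{equation}\label{eq:convex}
\sigma_k<\sigma_{k-1}<\sigma_k+1\qquad\text{for all }k\in\bb Z .
\end{equation}
The set of convex stability conditions is denoted by $\Conv_h$. We also put $\Conv_2=\Stab\C$, where the edges of $\sigma$ are $\sigma_k=\sigma+1-k$.
\end{dfn}

\begin{lem}\label{lem:kernel}
Suppose that $\Sigma$ restricts to $e_{k-1}\C$ and $e_k\C$, and that $\sigma_k+2\ep\leq\sigma_{k-1}$ for some $\ep\geq0$. Then every $\Sigma'$ with $d(\Sigma,\Sigma')\leq\ep$ restricts to $\ker q_k$.
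\end{lem}

\begin{proof}
Let $X\in\ker q_k$, and let $T\to X\to F$ be its truncation at a phase $\phi$ with respect to $\Sigma'$. Then $T\in\PP(>\phi-\ep)$ and $F\in\PP(\leq\phi+\ep)$. By \eqref{eq:bounds},
\[
q_kT[1]\in\PP_k(>\phi+1-\ep)\subset\PP_{k-1}(>\phi+1+\ep),\qquad q_kF\in\PP_{k-1}(\leq\phi+1+\ep).
\]
These two objects are isomorphic, so both are zero.
\end{proof}

In particular, a convex $\Sigma$ restricts to $\iota\D_{h-1}$ and to each $f_k\C$. We denote the resulting stability conditions by $\iota^*\Sigma\in\Stab\D_{h-1}$ and $\gamma_k\in\Stab\C$.

\begin{prop}\label{prop:cut}
Let $\Sigma\in\Conv_h$. Then $\gamma_k$ is the stability condition attached to $(\sigma_{k-1},\sigma_k)$ by Corollary \ref{cor:sum} (1), so that $\sigma_k<\gamma_k<\sigma_{k-1}$. Moreover $\iota^*\Sigma\in\Conv_{h-1}$.
\end{prop}

\begin{proof}
The triangle \eqref{eq:ear} gives $Z_{\gamma_k}=Z_{\sigma_{k-1}}+Z_{\sigma_k}$. Applying \eqref{eq:bounds} to the objects $f_kY$ gives $\sigma_k\leq\gamma_k\leq\sigma_{k-1}$. This proves the first assertion.

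For the second we may assume $h\geq4$. The edges of $\iota^*\Sigma$ are $\sigma_0,\gamma_2,\sigma_3,\dots,\sigma_{h-1}$, and $\sigma_3<\gamma_2<\sigma_0$. It remains to prove $\sigma_0<\gamma_2+1$ and $\gamma_2<\sigma_3+1$. As $h\geq4$, we have $q_kf_{k+2}=0$. So \eqref{eq:adj} and \eqref{eq:ear} give
\[
\Hom(f_kY,f_{k+2}Y'[1])\cong\Hom(e_kY,f_{k+2}Y'[1])\cong\Hom(Y,Y').
\]
Hence $\gamma_k\leq\gamma_{k+2}+1$. It follows that $\sigma_0<\gamma_0\leq\gamma_2+1$ and $\gamma_2\leq\gamma_4+1<\sigma_3+1$.
\end{proof}

\begin{prop}\label{prop:unique}
Two convex stability conditions with the same edges are equal.
\end{prop}

\begin{proof}
Let $\Sigma$ and $\Sigma'$ be such, with slicings $\PP$ and $\PP'$. Their central charges agree, since the edges span the lattice. Choose $\ep\in(0,1)$ with $\sigma_k+\ep\leq\sigma_{k-1}$ for all $k$.

Let $X\in\PP(\phi)$ and $X'\in\PP'(\phi')$ with $\phi>\phi'+1-\ep$. For $j\geq0$, the inclusions \eqref{eq:bounds} give $q_kX\in\PP_k(\geq\phi)$ and
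\[
q_k\rho^{-j}X'\cong q_{k-j}X'\in\PP_{k-j-1}(\leq\phi'+1)\subset\PP_k(\leq\phi'+1-\ep).
\]
Hence $\Hom(X,e_kq_k\rho^{-j}X')=0$ for all $k$. By Lemma \ref{lem:twist}, applied to $\rho^{-j-1}X'$, the map
\[
\Hom(X,\rho^{-j-1}X')\to\Hom(X,\rho^{-j}X')
\]
is surjective. But $\rho^{-hN}X'\cong X'[-2N]$ receives no non-zero map from $X$ when $N$ is large. So $\Hom(X,X')=0$.

This shows $\Sigma\leq\Sigma'+1-\ep$. By symmetry $d(\Sigma,\Sigma')<1$, and Lemma \ref{lem:bri} applies.
\end{proof}

\section{Deformation property}\label{sc:deform}

\begin{prop}\label{prop:open}
The subset $\Conv_h$ is open in $\Stab\D_h$. The maps $\Sigma\mapsto\sigma_k$ and $\Sigma\mapsto\iota^*\Sigma$ are holomorphic on it.
\end{prop}

\begin{proof}
Let $\Sigma'$ be close to a convex $\Sigma$. By Lemma \ref{lem:kernel} it restricts to all $\ker q_k$, hence to all edges by \eqref{eq:image}. Restriction does not increase $d$ and is linear on central charges. So the restriction maps are holomorphic, and the inequalities \eqref{eq:convex} persist.
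\end{proof}

For $\sigma\in\Stab\C$, let $\mathsf{gl}(\sigma)$ be the stability condition on $\D_h$ given by
\[
Z(X)=\sum_{k=1}^{h-1}Z_\sigma(X_k),\qquad\PP(\phi)=\{X\mid X_k\in\PP_\sigma(\phi)\text{ for all }k\}.
\]
Its Harder--Narasimhan filtrations are obtained by applying the truncation functors of $\sigma$ termwise. It has the support property, because all terms of a semistable diagram have the same phase.

Given $\theta=(\theta_1,\dots,\theta_{h-1})$ with $|\theta_k|<\frac12$, put $Z_\theta(X)=\sum_ke^{i\pi\theta_k}Z_\sigma(X_k)$. On a $\mathsf{gl}(\sigma)$-semistable object, $Z_\theta/Z$ is a convex combination of the numbers $e^{i\pi\theta_k}$. Hence $Z_\theta\in K(\mathsf{gl}(\sigma)-\frac12)$. By Proposition \ref{prop:cone}, there is a unique stability condition $\mathsf{gl}(\sigma,\theta)$ with central charge $Z_\theta$ at distance less than $\frac12$ from $\mathsf{gl}(\sigma)$. It depends continuously on $(\sigma,\theta)$.

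\begin{prop}\label{prop:start}
If $\theta_1>\cdots>\theta_{h-1}$, then $\Sigma=\mathsf{gl}(\sigma,\theta)$ is convex. Its edge $\sigma_0$ equals $\sigma+w$, where $w\in\bb C$ depends only on $\theta$.
\end{prop}

\begin{proof}
Let $T\to X\to F$ be a $\Sigma$-truncation at $\phi$, and suppose $X_j=0$. Then $F_j\cong T_j[1]$ lies in both $\PP_\sigma(\leq\phi+\frac12)$ and $\PP_\sigma(>\phi+\frac12)$, so it is zero. Therefore $\Sigma$ restricts to $e_k\C$ for $1\leq k\leq h-1$, and Lemma \ref{lem:bri} gives $\sigma_k=\sigma+\theta_k$.

By Lemma \ref{lem:kernel}, $\Sigma$ restricts to $\ker q_k$ for $2\leq k\leq h-1$, hence to $e_0\C$. Write $\sum_ke^{i\pi\theta_k}=e^{i\pi u}$ with $\theta_{h-1}<\Rea u<\theta_1$. Since $d(\sigma_0,\sigma+1)<\frac12$, Lemma \ref{lem:bri} gives $\sigma_0=\sigma+1+u$. The inequalities \eqref{eq:convex} follow.
\end{proof}

\section{Support property}\label{sc:support}

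The next estimate prevents a family of convex stability conditions from degenerating while its edges do not.

\begin{prop}\label{prop:mass}
Let $\Sigma$ be convex, and suppose that $\gamma_k+\ep\leq\sigma_{k-1}$ with $0<\ep<1$. Then every $X\in\D_h$ satisfies
\[
\sin^2(\pi\ep/2)\;m_{\sigma_{k-1}}(q_kX)\leq m_\Sigma(X).
\]
\end{prop}

\begin{proof}
We first claim that
\begin{equation}\label{eq:gap}
\Hom(N,e_{k-1}Y')=0\quad\text{for }N\in\ker q_k\cap\PP(>\psi)\text{ and }Y'\in\PP_{k-1}(\leq\psi+\ep).
\end{equation}
Indeed, $\Hom^*(N,e_kY')=0$ by \eqref{eq:adj}, so \eqref{eq:ear} gives $\Hom(N,e_{k-1}Y')\cong\Hom(N,f_kY')$. This group vanishes, because the assumption on $\ep$ implies $f_kY'\in\PP(\leq\psi)$.

Put $Y=q_kX$. The counit $e_{k-1}Y[-1]\to X$ extends to a distinguished triangle
\[
X\to X'\to e_{k-1}Y\to X[1]\qquad\text{with }X'\in\ker q_k .
\]
For $\psi\in\bb R$, let $H_\psi$ be the zeroth cohomology functor of the heart $\PP(\psi,\psi+1]$. We obtain an exact sequence
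\[
H_\psi(X')\to H_\psi(e_{k-1}Y)\to H_\psi(X[1]).
\]
Let $B_\psi$ be the quotient of the middle term formed by the Harder--Narasimhan factors with phases in $(\psi,\psi+\ep]$. It lies in $e_{k-1}\C$, while $H_\psi(X')$ lies in $\ker q_k$ by Lemma \ref{lem:kernel}. By \eqref{eq:gap}, the map $H_\psi(X')\to B_\psi$ is zero. Hence $B_\psi$ is a subquotient of $H_\psi(X[1])$. The function $\Ima(e^{-i\pi\psi}Z)$ is additive and non-negative on the heart, so
\[
\Ima\bigl(e^{-i\pi\psi}Z(B_\psi)\bigr)\leq\Ima\bigl(e^{-i\pi\psi}Z(H_\psi(X[1]))\bigr).
\]

Now integrate over $\psi\in\bb R$. A Harder--Narasimhan factor of $e_{k-1}Y$ of mass $\mu$ contributes
\[
\mu\int_0^\ep\sin(\pi s)\,ds=\frac{2\mu}{\pi}\sin^2(\pi\ep/2)
\]
to the left side. A factor of $X[1]$ of mass $\mu$ contributes $2\mu/\pi$ to the right side. This gives the inequality.
\end{proof}

We call a sequence $(\sigma_k)_{k\in\bb Z}$ in $\Stab\C$ a \emph{polygon} if $\sigma_{k+h}=\sigma_k-2$, if $\sum_{k=0}^{h-1}Z_{\sigma_k}=0$, and if \eqref{eq:convex} holds. The edges of a convex stability condition form a polygon. Any polygon determines a unique central charge $Z$ on $\Lambda^{h-1}$ with $Z\circ e_k=Z_{\sigma_k}$ for all $k$.

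\begin{cor}\label{cor:lift}
Let $(\sigma_k(t))$, $t\in[0,1]$, be a path of polygons. If the initial polygon consists of the edges of some $\Sigma_0\in\Conv_h$, then the path lifts to a path $\Sigma_t$ in $\Conv_h$.
\end{cor}

\begin{proof}
Let $Z_t$ be the corresponding path of central charges, and define $\gamma_k(t)$ by Corollary \ref{cor:sum} (1). By compactness, there is an $\ep>0$ with $\gamma_k(t)+\ep\leq\sigma_{k-1}(t)$ for all $k$ and $t$, and the $\sigma_k(t)$ have a common support constant. We have $v(X_j)=\sum_{k=1}^jv(q_kX)$. So Proposition \ref{prop:mass} gives a common support constant for all convex stability conditions whose edges lie on the path.

By Proposition \ref{prop:open} and the uniqueness of lifts in $\Stab\C$, a lift defined on $[0,t_0]$ with $t_0<1$ extends beyond $t_0$. Suppose that it is defined on $[0,t_0)$. By Remark \ref{rmk:radius}, applied to $\Sigma_t$ for $t$ close to $t_0$, it extends continuously to some $\Sigma_{t_0}\in\Stab\D_h$.

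If $Y$ is $\sigma_k(t_0)$-semistable of phase $\phi$, then
\[
\phi^\pm_{\Sigma_{t_0}}(e_kY)=\lim_{t\to t_0}\phi^\pm_{\Sigma_t}(e_kY)=\lim_{t\to t_0}\phi^\pm_{\sigma_k(t)}(Y)=\phi .
\]
Thus $\Sigma_{t_0}$ restricts to $e_k\C$ with edge $\sigma_k(t_0)$, and it is convex.
\end{proof}

\section{Construction of a homotopy equivalence}\label{sc:equiv}

Let $\sigma'_k$ denote the edges of $\Sigma'\in\Conv_{h-1}$. The ways of attaching a triangle to the edge $\sigma'_1$ form the space
\[
\mathcal E_h=\bigl\{(\Sigma',\alpha,\beta)\in\Conv_{h-1}\times(\Stab\C)^2\bigm|Z_\alpha+Z_\beta=Z_{\sigma'_1},\ \ \sigma'_2<\beta<\sigma'_1<\alpha<\sigma'_0\bigr\}.
\]
It is a complex manifold with local coordinates $(Z_{\Sigma'},Z_\alpha)$.

We have $\sigma'_0\leq\sigma'_1+1$ and $\sigma'_1\leq\sigma'_2+1$, also when $h=3$. Hence the inequalities defining $\mathcal E_h$ are equivalent to
\begin{equation}\label{eq:fiber}
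\alpha\in I(\sigma'_1)\cap I(\sigma'_0-1),\qquad\beta\in I(\sigma'_1-1)\cap I(\sigma'_2).
\end{equation}
Together with Corollary \ref{cor:sum} (2), this shows that
\begin{equation}\label{eq:polygon}
(\sigma_0,\dots,\sigma_{h-1})=(\sigma'_0,\alpha,\beta,\sigma'_2,\dots,\sigma'_{h-2})
\end{equation}
defines a polygon.

\begin{lem}\label{lem:fiber}
The map $(\Sigma',\alpha,\beta)\mapsto(\Sigma',Z_\alpha)$ identifies $\mathcal E_h$ with an open subset of $\Conv_{h-1}\times\Hom(\Lambda,\bb C)$ whose fibers over $\Conv_{h-1}$ are non-empty and convex. The projection $\mathcal E_h\to\Conv_{h-1}$ is a homotopy equivalence.
\end{lem}

\begin{proof}
The map is a local isomorphism. It is injective by \eqref{eq:fiber} and Proposition \ref{prop:cone}.

Suppose that two points lie in an intersection $I(\tau)\cap I(\tau')$. The segment between their central charges lifts to each of the two sets, and the lifts coincide. So the central charges of $I(\tau)\cap I(\tau')$ form a convex set. By \eqref{eq:fiber}, the fibers are convex. For small $\ep>0$, a point of the fiber over $\Sigma'$ is obtained from $\sigma'_1\pm\ep$ by dividing both central charges by $2\cos\pi\ep$.

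A partition of unity now gives a continuous section of the projection. The fiberwise linear homotopy retracts $\mathcal E_h$ onto this section.
\end{proof}

\begin{thm}\label{thm:equiv}
For every $h\geq3$, the map
\[
\Phi\colon\Conv_h\to\mathcal E_h,\qquad\Sigma\mapsto(\iota^*\Sigma,\sigma_1,\sigma_2)
\]
is a biholomorphism. Consequently each map in the sequence
\[
\Conv_h\xrightarrow{\iota^*}\Conv_{h-1}\xrightarrow{\iota^*}\cdots\xrightarrow{\iota^*}\Conv_2
\]
is a surjective submersion with convex fibers, and $\Sigma\mapsto\sigma_0$ is a homotopy equivalence $\Conv_h\to\Stab\C$.
\end{thm}

\begin{proof}
We use induction on $h$, the last assertion being trivial for $h=2$. The map $\Phi$ is well defined by Proposition \ref{prop:cut} and injective by Proposition \ref{prop:unique}. It is continuous by Proposition \ref{prop:open} and is a linear isomorphism on central charges. So it is an open embedding.

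Consider a path in $\mathcal E_h$ starting in the image of $\Phi$. By Corollary \ref{cor:lift}, the associated path of polygons \eqref{eq:polygon} lifts to a path $\Sigma_t$ in $\Conv_h$. Then $\Phi(\Sigma_t)$ is the given path, since the two have the same initial point and the same central charges. Hence the image of $\Phi$ is a union of connected components.

By Lemma \ref{lem:fiber} and induction, $(\Sigma',\alpha,\beta)\mapsto\sigma'_0$ is a homotopy equivalence $\mathcal E_h\to\Stab\C$. Its composite with $\Phi$ is $\Sigma\mapsto\sigma_0$, because $\iota e'_0=e_0$. By Proposition \ref{prop:start}, the image of this composite meets every component of $\Stab\C$. Therefore $\Phi$ is surjective.
\end{proof}

By rotation, the last assertion holds for every edge. For the category of morphisms itself, the theorem takes the following form.

\begin{cor}
Restriction to the objects $[\mathrm{id}\colon Y\to Y]$ and $[Y\to0]$ identifies the convex stability conditions on $\C^{\Delta^1}$ with
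\[
\{(\sigma,\alpha)\in\Stab\C\times\Stab\C\mid\sigma<\alpha<\sigma+1\}.
\]
\end{cor}

\begin{proof}
For $h=3$, condition \eqref{eq:fiber} reads $\alpha\in I(\sigma)$ and $\beta\in I(\sigma-1)$. If $Z_\alpha\in K(\sigma)$, then $Z_\sigma-Z_\alpha\in K(\sigma-1)$. So $\beta$ exists and is unique by Proposition \ref{prop:cone}.
\end{proof}

\begin{cor}\label{cor:product}
Let $(w_k)_{k\in\bb Z}$ be complex numbers with
\[
w_{k+h}=w_k-2,\qquad0<\Rea(w_{k-1}-w_k)<1,\qquad\sum_{k=0}^{h-1}e^{i\pi w_k}=0 .
\]
For every $\sigma\in\Stab\C$ there is a unique convex stability condition with edges $\sigma+w_k$. It depends holomorphically on $\sigma$.
\end{cor}

\begin{proof}
The numbers $e^{i\pi w_k}$ are the sides of a strictly convex plane $h$-gon. Cutting off the vertex between the sides $1$ and $2$ leaves a strictly convex $(h-1)$-gon, or a doubled segment if $h=3$. By induction we obtain a point of $\mathcal E_h$ depending holomorphically on $\sigma$. Now apply $\Phi^{-1}$.
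\end{proof}

\section{Fixed points of the rotation}\label{sc:fixed}

For $\Sigma=(Z,\PP)\in\Stab\D_h$, let $R\Sigma$ be the stability condition with central charge $e^{-2\pi i/h}Z\circ\rho$ and slicing $\phi\mapsto\rho^{-1}\PP(\phi+2/h)$. Since $\rho^h\cong[2]$, we have $R^h=\mathrm{id}$. This is the action of $\bb Z/h$ in the introduction. If $\Sigma$ is convex, then $R\Sigma$ is convex and its $k$-th edge is $\sigma_{k-1}-2/h$.

\begin{thm}\label{thm:fixed}
Every fixed point of $R$ is convex, and $\Sigma\mapsto\sigma_0$ is a biholomorphism from $(\Stab\D_h)^R$ to $\Stab\C$. The inclusion $(\Stab\D_h)^R\subset\Conv_h$ is a homotopy equivalence.
\end{thm}

\begin{proof}
Let $\Sigma$ be fixed, so that $\rho\PP(\phi)=\PP(\phi+2/h)$. We first show that $\Sigma$ restricts to $e_k\C$. The argument is in the spirit of the restriction of stability conditions to divisors in \cite{Li}.

Take a truncation triangle $T\to e_kY\to F$ with $T\in\PP(>\phi)$ and $F\in\PP(\leq\phi)$. As $2/h<1$, the object $\rho F[-1]$ also lies in $\PP(\leq\phi)$. By Lemma \ref{lem:twist}, the object $F'=e_kq_{k+1}F[-1]$ is a direct summand of an extension of $F$ by $\rho F[-1]$. Hence $F'\in\PP(\leq\phi)$.

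The map $e_kY\to F$ factors through the counit $F'\to F$. The resulting map $e_kY\to F'$ factors in turn through $F$, by the universal property of the truncation. The same property shows that the composite $F\to F'\to F$ is the identity. So $F$ is a retract of $F'$, and $F\in e_k\C$ by \eqref{eq:image}. Thus $\Sigma$ restricts to every edge.

From $\rho e_k\cong e_{k-1}$ we get $\sigma_k=\sigma_0-2k/h$. Therefore $\Sigma$ is convex, and it is determined by $\sigma_0$ by Proposition \ref{prop:unique}. Conversely, Corollary \ref{cor:product} with $w_k=-2k/h$ gives a holomorphic map $g\colon\Stab\C\to\Conv_h$. The stability conditions $g(\sigma)$ and $Rg(\sigma)$ have the same edges, so they are equal. Hence $g$ is the required inverse. The last assertion follows from Theorem \ref{thm:equiv}.
\end{proof}

\begin{rmk}
The gluing map $\mathsf{gl}\colon\Stab\C\to\Stab\D_h$ is homotopic to the inclusion $g$ of the fixed locus. Indeed, $\mathsf{gl}(\sigma,t\theta)$ deforms it to a map into $\Conv_h$, and this map is homotopic to $g$ by Proposition \ref{prop:start} and Theorem \ref{thm:equiv}.

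For $h=3$, Kawatani's stability conditions $d_0^*\sigma$ and $d_1^*\sigma$ are the pullbacks of $\mathsf{gl}(\sigma)$ along $\rho^{-1}[1]$ and $\rho[-1]$. Up to constant rotations of phases they are $R^{\mp1}\mathsf{gl}(\sigma)$. So his two maps are, up to homotopy, the inclusion of the fixed locus.
\end{rmk}

We recall two facts about a finite $p$-group $G$ and a finite dimensional $G$-CW complex $M$.
\begin{itemize}
\item We have $\dim H_*(M^G;\bb F_p)\leq\dim H_*(M;\bb F_p)$. If $M$ has the $\bb F_p$-homology of a point, then so does $M^G$ \cite[Chapter III]{Bre}.
\item The map $(M^G)^\wedge_p\to(M^\wedge_p)^{hG}$ is a weak equivalence, where $(-)^\wedge_p$ is the Bousfield--Kan completion. This is the generalized Sullivan conjecture, proved in \cite{Car}.
\end{itemize}

\begin{cor}\label{cor:smith}
Let $n\geq1$, and suppose that $h=n+2$ is a power of a prime $p$.
\begin{enumerate}
\item We have $\dim H_*(\Stab\C;\bb F_p)\leq\dim H_*(\Stab\C^{\Delta^n};\bb F_p)$.
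\item If $\Stab\C^{\Delta^n}$ has the $\bb F_p$-homology of a point, then so does $\Stab\C$.
\item There is a weak equivalence $(\Stab\C)^\wedge_p\simeq\bigl((\Stab\C^{\Delta^n})^\wedge_p\bigr)^{h(\bb Z/h)}$.
\end{enumerate}
\end{cor}

\begin{proof}
A smooth action of a finite group on a manifold has an equivariant triangulation \cite{Ill}. Apply the two facts above to $M=\Stab\C^{\Delta^n}$, and use Theorem \ref{thm:fixed}.
\end{proof}

\section{Examples}

We use an elementary case of the gluing construction of \cite{CP}.

\begin{lem}\label{lem:wide}
Suppose that $\mathbf D$ has a semiorthogonal decomposition into subcategories $\mathbf D_s$. Let $\tau_s$ be stability conditions on the $\mathbf D_s$ with respect to the images of $K_0(\mathbf D_s)$ in $\Lambda$, whose central charges are restrictions of one $Z\in\Hom(\Lambda,\bb C)$. Assume that
\[
\Hom(\PP_{\tau_s}(\phi),\PP_{\tau_t}(\phi'))=0\qquad\text{for }s\neq t\text{ and }\phi'\leq\phi+1 .
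\]
Then $Z$ and $\PP(\phi)=\bigoplus_s\PP_{\tau_s}(\phi)$ define a point of $\Stab\mathbf D$.
\end{lem}

\begin{proof}
Refine the semiorthogonal filtration of an object by the Harder--Narasimhan filtrations of its components. Consider two adjacent factors from different components whose phases are not strictly decreasing. Their extension splits by assumption, so they can be exchanged. Sorting the factors in this way gives a Harder--Narasimhan filtration. The other axioms and the support property hold summand by summand.
\end{proof}

\begin{prop}\label{prop:empty}
There is a pair $(\C,\Lambda)$ with $\Stab\C=\emptyset$ and $\Stab\C^{\Delta^1}\neq\emptyset$.
\end{prop}

\begin{proof}
Let $\mathscr B_+$ and $\mathscr B_-$ be two copies of the derived category of a complex elliptic curve. Equip $\mathscr B=\mathscr B_+\oplus\mathscr B_-$ with the map to $\Lambda=\bb Z^2$ which is $(\mathrm{rk},\pm\deg)$ on $\mathscr B_\pm$. By \cite[Theorem 9.1]{Bri}, the stability conditions on each summand form a single orbit of $\widetilde{\mathrm{GL}}{}_2^+(\bb R)$. In particular they are at finite distance from each other. Moreover $(x,y)\mapsto ax+by$ is a central charge on $\mathscr B_\pm$ if and only if $\pm\Ima(b\bar a)>0$. A stability condition on $\mathscr B$ would restrict to both summands, so $\Stab\mathscr B=\emptyset$.

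We shall show that $\mathscr B^{\Delta^1\times\Delta^1}$ has a stability condition. Then either $\mathscr B$ or $\mathscr B^{\Delta^1}$ is the required example.

The lattice is now $\Lambda\otimes\bb Z^2\otimes\bb Z^2$. So a central charge is a pair of real linear maps $a,b\colon\bb R^2\otimes\bb R^2\to\bb C$. For $i,j\in\{0,1,2\}$, let $e_{ij}$ be the embedding of $\mathscr B$ given by $e_i$ in the first variable and $e_j$ in the second. On lattices it is the tensor product with $u_i\otimes u_j$, where $u_0=-(1,1)$, $u_1=(1,0)$ and $u_2=(0,1)$. Consider the disjoint sets of indices
\[
T_+=\{00,\,01,\,11,\,12\},\qquad T_-=\{10,\,20,\,02,\,22\}.
\]
Any two edges of a category of morphisms form a semiorthogonal decomposition. Hence the four categories $e_{ij}\mathscr B_\pm$ with $ij\in T_\pm$ form one of $\mathscr B_\pm^{\Delta^1\times\Delta^1}$. For $T_+$ we decompose in the first variable first, and for $T_-$ in the second.

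Let $Q_i$ be the quadratic form on $\bb R^2$ with $Q_i(u_j)=\delta_{ij}$. Regarding $\bb R^2\otimes\bb R^2$ as the space of $2\times2$ matrices, put
\[
Q=\sum_{ij\in T_+}Q_i\otimes Q_j-\sum_{ij\in T_-}Q_i\otimes Q_j+M\det .
\]
Then $Q(u_i\otimes u_j)=\pm1$ for $ij\in T_\pm$. For large $M$ the signature of $Q$ is $(2,2)$, so $Q=\Ima(b\bar a)$ for some $a$ and $b$. The restriction of this central charge to each of the eight components is therefore the central charge of a stability condition.

Fix a sign, and number the four components so that non-zero morphisms only go from smaller to larger numbers. Let $\tau_1,\dots,\tau_4$ be the stability conditions on them. By \eqref{eq:adj}, the graded group $\Hom^*(e_{ij}Y,e_{i'j'}Y')$ is either zero or a fixed shift of $\Hom^*(Y,Y')$. Hence the stability conditions $\tau_s+2Ns$ satisfy the assumption of Lemma \ref{lem:wide} for a large integer $N$, and their central charges are unchanged. Components of different signs are orthogonal. So Lemma \ref{lem:wide} gives a stability condition on $\mathscr B^{\Delta^1\times\Delta^1}$.
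\end{proof}

By Theorem \ref{thm:fixed}, the group $\bb Z/3$ acts freely on $\Stab\C^{\Delta^1}$ in this example.

The second example uses Nordskova's method of separating components by a numerically trivial symmetry \cite{Nor}, in the semilinear form of \cite{OY}.

\begin{prop}\label{prop:cube}
Let $\C_0$ be the derived category of $\bb C$, and put $\C_{j+1}=\C_j^{\Delta^1}$. Take $K_0(\C_j)$ as the lattice. Then for some $j$, the space $\Stab\C_j$ is contractible and $\Stab\C_{j+1}$ is not.
\end{prop}

\begin{proof}
Since $\Stab\C_0\cong\bb C$, it suffices to find an $N$ such that $\Stab\C_N$ is disconnected. The category $\C_N$ is the derived category of representations of the poset of subsets of $\{1,\dots,N\}$.

Triangulate the lens space $M=S^3/(\bb Z/3)$ as a simplicial complex, and let $N$ be the number of vertices. The simple representations form a full exceptional collection of $\C_N$. We can order it so that those attached to simplices of $M$ are consecutive. These generate the derived category $\mathbf M$ of representations of the face poset. It is equivalent to the category of complexes of sheaves on $M$ constructible with respect to the triangulation \cite[\S8.1]{KS}.

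Let $L$ be a rank one local system with monodromy of order three. As $M$ is an oriented rational homology sphere, Verdier duality shows that $L$ is a $3$-spherical object of $\mathbf M$. Apply the spherical twist $T_L$ of \cite{ST} to the members of the collection which lie in $\mathbf M$. This gives a second full exceptional collection of $\C_N$. By Lemma \ref{lem:wide}, there are stability conditions $\sigma$ and $\tau$ whose stable objects are exactly the shifts of the members of the first and the second collection, respectively.

Complex conjugation is an exact autoequivalence of $\C_N$ which acts trivially on $K_0$. So its fixed locus in $\Stab\C_N$ is open and closed. This locus contains $\sigma$.

Let $S$ be the simple object attached to a $3$-simplex. It is the extension by zero of the constant sheaf on an open ball, so $\mathrm{RHom}(L,S)\cong\bb C[-3]$. Hence the non-zero cohomology sheaves of $T_LS$ are $S$ in degree $0$ and $L$ in degree $2$. If $\tau$ were fixed, the conjugate of $T_LS$ would be a $\tau$-stable object of the same class and phase. It would then be isomorphic to $T_LS$, which is impossible because $\overline L\not\cong L$. Thus $\sigma$ and $\tau$ lie in different components.
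\end{proof}

\end{document}
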